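\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bet}{\boldsymbol{\eta}}

\begin{document}

\begin{center}
{\large\bf ON GAUSSIAN CHANNEL WITH NOISY FEEDBACK:\\
A SHORT PROOF OF THE ZERO-RATE GAIN}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\begin{quotation} \normalsize
A nonexponential number of messages is sent over a Gaussian channel
under a peak energy constraint, with passive feedback through a second
Gaussian channel. Burnashev and Yamamoto showed that such feedback
increases the error exponent however strong its noise is. We give a
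short proof of their theorem. The transmitter sends a codeword and then
sends the direction of the noise it has observed, with the sign
reversed. The analysis consists of one geometric inequality and a
chi-square tail bound. For many messages and feedback noise variance
$\sigma^{2}$, the relative gain obtained is $1/(3+4\sigma^{2})$.
\end{quotation}}

\vskip 0.7cm

\begin{center}
{\large\bf \S\,1. Introduction and main results}
\end{center}

One of $M$ messages $\theta_{1},\ldots,\theta_{M}$ is to be sent in $n$
channel uses. At moment $t$ the transmitter sends $x_{t}$, the receiver
gets $y_{t}$, and the transmitter observes $z_{t}$, where
\begin{equation}\label{chan}
y_{t} = x_{t} + \xi_{t}, \qquad z_{t} = y_{t} + \sigma\eta_{t},
\qquad t = 1,\ldots,n.
\end{equation}
All the $\xi_{t},\eta_{t}$ are independent ${\cal N}(0,1)$ variables,
and $0 < \sigma < \infty$. The input $x_{t}$ may depend on the message
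and on $z_{1},\ldots,z_{t-1}$. For every realization of the noise it
must satisfy
\begin{equation}\label{constr}
\sum_{t=1}^{n}x_{t}^{2} \leq nA.
\end{equation}

Let $P_{\rm e}$ be the decoding error probability, maximized over the
messages. Write $F(M,A,\sigma)$ for the best achievable value of
$\limsup_{n\to\infty} n^{-1}\ln(1/P_{\rm e})$, and $E(M,A)$ for the same
quantity without feedback. Here $M$ is either fixed, or
$M \to \infty$ with $\ln M = o(n)$. In the second case an exponent
written in terms of $M$ stands for its limit. It is classical
\cite{Sh,Pin} that
\begin{equation}\label{E}
E(M,A) = \frac{AM}{4(M-1)},
\end{equation}
and that for fixed $M$ noiseless feedback gives the exponent $A/2$.
In particular, feedback gives no gain for $M=2$ (see also \cite{SWWZ}),
so we assume $M \geq 3$.

A transmission method has {\it one switching moment} if it uses a fixed
code up to a fixed moment, and after that a code chosen according to the
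feedback received up to that moment (cf.\ \cite[\S\,2]{BY14}). Let
$F_{1}(M,A,\sigma) \leq F(M,A,\sigma)$ be the best exponent of such
methods.

Burnashev and Yamamoto used a method of this kind to show that weak
feedback noise permits a gain for the binary symmetric channel
\cite{BY08}. Xiang and Kim \cite{XK} adapted it to the channel
(\ref{chan}) and obtained a gain for $\sigma^{2} < 1/4$. A gain for all
$\sigma$ is the main result of \cite{BY12}. There the transmitter
compares its three most probable messages, and the likelihood ratio is
estimated by integrating over a number of regions. The later paper
\cite{BY14} compares four messages and has a simplified analysis. It
gives $F_{1} \geq A(1-\sigma^{2})/3$ for $M \to \infty$, which exceeds
$A/4$ only when $\sigma^{2} < 1/4$.

In all these switching methods the messages are ranked, and the main
difficulty is that the transmitter and the receiver may rank them
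differently. The method below uses no ranking. It gives the following
result.

\medskip

{T h e o r e m \,1}. {\it Let $M \geq 3$ and $\ln M = o(n)$,
$n \to \infty$. Then for every $\sigma \in (0,\infty)$
\begin{equation}\label{main}
F_{1}(M,A,\sigma) \geq \frac{AM}{4(M-1)}
\left[1 + \frac{M-2}{3M-2+4(M-1)\sigma^{2}}\right] > E(M,A).
\end{equation}
In particular:}

a) {\it for all sufficiently small $\sigma$}
\begin{equation}\label{maina}
F_{1}(M,A,\sigma) \geq \frac{AM}{4(M-1)}
\left[1 + \frac{1}{2+\sqrt{5}} - \frac{1}{2M}\right];
\end{equation}

b) {\it for all $\sigma \geq 1$}
\begin{equation}\label{mainb}
F_{1}(M,A,\sigma) \geq \frac{AM}{4(M-1)}
\left[1 + \frac{1}{56\sigma^{2}}\right].
\end{equation}

Parts a) and b) are Theorem 1 of \cite{BY12}, without its remainder
terms. The bound (\ref{main}) also implies the general Theorem 2 of that
paper, for each $M$ and $\sigma$ (see Remark 3 in \S\,4).

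Taking $M = \lceil e^{Rn}\rceil$ defines the reliability functions
$E(R,A)$, $F(R,A,\sigma)$ and $F_{1}(R,A,\sigma)$ at a rate $R>0$. Their
values at $R=0$ are the limits as $R \downarrow 0$.

\medskip

{C o r o l l a r y}. {\it For every $\sigma \in (0,\infty)$}
\begin{equation}\label{cor}
F(0,A,\sigma) \geq F_{1}(0,A,\sigma) \geq
\frac{A}{4}\left[1 + \frac{1}{3+4\sigma^{2}}\right] > E(0,A) =
\frac{A}{4}.
\end{equation}

Thus the gain tends to 33.3\% as $\sigma \to 0$, and it is asymptotic to
$1/(4\sigma^{2})$ as $\sigma \to \infty$. The right-hand side of
(\ref{main}) for $M \to \infty$ is the same number, and it exceeds the
bound $A(1-\sigma^{2})/3$ of \cite{BY14} for every $\sigma > 0$.

{\it Remark} 1. In each of \cite{BY12,BY14} the symbol $F_{1}$ is
attached to the particular one-switch method constructed there. We also
construct our own method and make no claim about the exponents of
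theirs. For fixed $M$ it has the same two phases, the same first code
and the same length $2M-2$ as the method of \cite{BY12}. The second code
and the decoding are different.

{\it Remark} 2. The division of energy between two phases and the use of
almost orthogonal codes for large $M$ follow \cite{BY12}. Retransmission
of the observed noise is the idea behind the linear methods of
Schalkwijk and Kailath \cite{SK} and Pinsker \cite{Pin}. Xiang and Kim
\cite[Sec.~III]{XK} applied it with noisy feedback, together with a
chi-square bound with $o(n)$ degrees of freedom. Their linear method has
a growing number of rounds. For fixed $M$ its exponent tends to $A/2$ as
$\sigma \to 0$, which is better than (\ref{main}), but it gives no gain
for large $\sigma$. Estimating an error event by the least noise energy
that can cause it is standard, and is also done in \cite{BY14}. What
appears to be new here is the normalization of the whole noise vector to
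a constant energy, and the Lemma of \S\,3.

\medskip

The method is described in \S\,2. Its error probability is bounded in
\S\,3 (Theorem 2), and Theorem 1 and the Corollary are deduced in \S\,4.
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the Euclidean inner product
and norm.

\begin{center}
{\large\bf \S\,2. Transmission/decoding method}
\end{center}

Let $2d \leq n$, and let $\bu_{1},\ldots,\bu_{M}$ be unit vectors in
$\mathbb{R}^{d}$ with $(\bu_{i},\bu_{j}) \leq \rho < 1$ for $i \neq j$.
They will be chosen in \S\,4. Phase I occupies the moments $[1,d]$ and
phase II the moments $[d+1,2d]$. Nothing is sent afterwards. One prime
marks a block of phase I, two primes mark a block of phase II, and
$\by = (\by',\by'')$.

The energies $A_{1},A_{2}$ of the two phases and a number $a>0$ are
determined by
\begin{equation}\label{par}
A_{1} + A_{2} = nA, \qquad
a^{2} = \frac{(1-\rho)A_{1}}{2} = (1+2\sigma^{2})A_{2}.
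\end{equation}
Put $T = a^{2} + A_{2}$. Solving (\ref{par}) gives
\begin{equation}\label{G}
T = 2nG(\rho), \qquad
G(\rho) = \frac{A(1+\sigma^{2})(1-\rho)}{3-\rho+4\sigma^{2}}.
\end{equation}

{\bf Transmission}. For the message $\theta_{i}$ the transmitter sends
$\bx_{i}' = \sqrt{A_{1}}\,\bu_{i}$ on phase I. These codewords are at
distance at least $2a$ from each other. Having observed $\bz'$, on
phase II it sends
\begin{equation}\label{rule}
\bx_{i}'' = \sqrt{A_{2}}\,\be_{i}(\bz'), \qquad
\be_{i}(\bv) = \frac{\bx_{i}' - \bv}{\|\bx_{i}' - \bv\|}.
\end{equation}
For $\bv = \bx_{i}'$ let $\be_{i}(\bv)$ be any fixed unit vector. The
total energy is always $nA$, so (\ref{constr}) holds.

The reason for (\ref{rule}) is the following. Two messages are hardest
to distinguish when $\by'$ falls near the midpoint of their codewords.
Seen from there the two codewords lie in nearly opposite directions, so
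the two possible signals of phase II are nearly opposite as well.

{\bf Decoding}. For $\bv \in \mathbb{R}^{d}$ let
\begin{equation}\label{L}
L_{i}(\by,\bv) = \|\by' - \bx_{i}'\|^{2} +
\sigma^{-2}\|\bv - \by'\|^{2} +
\|\by'' - \sqrt{A_{2}}\,\be_{i}(\bv)\|^{2}.
\end{equation}
This is the noise energy needed for $\theta_{i}$ to produce the output
$\by$ and the feedback block $\bv$. The receiver decides in favor of
$\theta_{i}$ if $\by$ belongs to the set
$$
{\cal D}_{i} = \{\by : L_{i}(\by,\bv) < T
\mbox{ for some } \bv \in \mathbb{R}^{d}\},
$$
and in favor of $\theta_{1}$ if $\by$ belongs to none of these sets.
Each ${\cal D}_{i}$ is open, being a union of open sets. The Lemma below
shows that they are disjoint, so the rule is well defined.

\begin{center}
{\large\bf \S\,3. Error probability $P_{\rm e}$. Theorem 2}
\end{center}

{L e m m a}. {\it For $i \neq j$ and any $\by,\bv_{i},\bv_{j}$}
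$$
L_{i}(\by,\bv_{i}) + L_{j}(\by,\bv_{j}) \geq 2T.
$$

{P r o o f}. The vectors $\bx_{k}',\by',\bv_{k}$, $k=i,j$, enter
(\ref{rule}) and (\ref{L}) only through their differences. After a
common translation we may therefore assume that $\bx_{i}' = \bc$ and
$\bx_{j}' = -\bc$, where $\|\bc\| \geq a$. Write
$\be_{k} = \be_{k}(\bv_{k})$ and define $q \geq 0$ by
$$
2A_{2}q = 2\|\by'\|^{2} + \sigma^{-2}\|\bv_{i} - \by'\|^{2} +
\sigma^{-2}\|\bv_{j} - \by'\|^{2}.
$$
The parallelogram identity, applied once on each phase, gives
\begin{equation}\label{sum}
L_{i}(\by,\bv_{i}) + L_{j}(\by,\bv_{j}) \geq
2a^{2} + 2A_{2}q + \frac{A_{2}}{2}\|\be_{i} - \be_{j}\|^{2}.
\end{equation}
If $q \geq 1$, this proves the claim. Let $q < 1$. By the
Cauchy--Schwarz inequality and (\ref{par}), for $k=i,j$
$$
\|\bv_{k}\|^{2} \leq \bigl(\|\by'\| + \|\bv_{k} - \by'\|\bigr)^{2} \leq
\Bigl(\frac{1}{2} + \sigma^{2}\Bigr)2A_{2}q = qa^{2} \leq q\|\bc\|^{2}.
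$$
Hence $\bv_{i} \neq \bc$, and
$$
2(\bc - \bv_{i},\bc) = \|\bc - \bv_{i}\|^{2} + \|\bc\|^{2} -
\|\bv_{i}\|^{2} \geq \|\bc - \bv_{i}\|^{2} + (1-q)\|\bc\|^{2} \geq
2\sqrt{1-q}\,\|\bc - \bv_{i}\|\,\|\bc\|.
$$
Thus $(\be_{i},\bc) \geq \sqrt{1-q}\,\|\bc\|$, and in the same way
$(\be_{j},-\bc) \geq \sqrt{1-q}\,\|\bc\|$. Adding these inequalities, we
get $\|\be_{i} - \be_{j}\| \geq 2\sqrt{1-q}$. So the right-hand side of
(\ref{sum}) is at least $2a^{2} + 2A_{2}q + 2A_{2}(1-q) = 2T$.
$\qquad \triangle$

\medskip

{T h e o r e m \,2}. {\it For any $\varepsilon \in (0,1)$ the method of
\S\,2 satisfies}
\begin{equation}\label{gen}
\frac{1}{n}\ln\frac{1}{P_{\rm e}} \geq (1-\varepsilon)G(\rho) -
\frac{3d}{2n}\ln\frac{1}{\varepsilon}.
\end{equation}

{P r o o f}. If $\theta_{i}$ is sent, then
$$
L_{i}(\by,\bz') = \|\bxi'\|^{2} + \|\bet'\|^{2} + \|\bxi''\|^{2} = W,
$$
and $W$ has the chi-square distribution with $3d$ degrees of freedom.
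When $W < T$ we have $\by \in {\cal D}_{i}$, and the decision is
correct. By Markov's inequality and (\ref{G}),
$$
P_{\rm e} \leq {\mathbf P}\{W \geq T\} \leq
e^{-(1-\varepsilon)T/2}\,{\mathbf E}e^{(1-\varepsilon)W/2} =
\varepsilon^{-3d/2}e^{-(1-\varepsilon)nG(\rho)}. \qquad \triangle
$$

\begin{center}
{\large\bf \S\,4. Proof of Theorem 1}
\end{center}

It remains to choose the vectors $\bu_{i}$ in a dimension $d = o(n)$, so
that the last term of (\ref{gen}) disappears.

For fixed $M$ take the regular simplex, with $d = M-1$ and
$\rho = -1/(M-1)$. Letting $n \to \infty$ and then $\varepsilon \to 0$
in (\ref{gen}), we get
$$
F_{1}(M,A,\sigma) \geq G\Bigl(-\frac{1}{M-1}\Bigr) =
\frac{AM(1+\sigma^{2})}{3M-2+4(M-1)\sigma^{2}},
$$
which is (\ref{main}).

For growing $M$ put $r = n^{-1}\ln M$, $d = \lceil n\sqrt{r}\,\rceil$
and $\rho = 2r^{1/4}$. If $r$ is small and $n$ is large, then $2d \leq n$
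and $\rho < 1$. Choose $\bu_{1},\ldots,\bu_{M}$ independently and
uniformly from $\{\pm d^{-1/2}\}^{d}$. Since $\cosh s \leq e^{s^{2}/2}$,
the Chernoff bound gives
$$
{\mathbf P}\{(\bu_{i},\bu_{j}) > \rho\} \leq e^{-d\rho^{2}/2} \leq
e^{-2nr} = M^{-2}, \qquad i \neq j.
$$
There are fewer than $M^{2}$ pairs, so some choice has
$(\bu_{i},\bu_{j}) \leq \rho$ for all $i \neq j$. For that choice
(\ref{gen}) yields
\begin{equation}\label{rate}
\frac{1}{n}\ln\frac{1}{P_{\rm e}} \geq (1-\varepsilon)G(2r^{1/4}) -
\frac{3}{2}\Bigl(\sqrt{r} + \frac{1}{n}\Bigr)\ln\frac{1}{\varepsilon}.
\end{equation}
If $\ln M = o(n)$, then $r \to 0$. Letting $n \to \infty$ and then
$\varepsilon \to 0$, we get
$$
F_{1}(M,A,\sigma) \geq G(0) =
\frac{A}{4}\left[1 + \frac{1}{3+4\sigma^{2}}\right],
$$
which is (\ref{main}) for $M \to \infty$.

Denote by $g$ the fraction inside the square brackets in (\ref{main}).

a) Its denominator is at most $4M(1+\sigma^{2})$, so
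$$
g \geq \frac{M-2}{4M(1+\sigma^{2})} \geq
\frac{1}{4} - \frac{1}{2M} - \frac{\sigma^{2}}{4}.
$$
Since $1/4 > 1/(2+\sqrt{5})$, this proves (\ref{maina}).

b) For $M \geq 3$ we have $3M-2 \leq 7(M-2)$ and $4(M-1) \leq 8(M-2)$.
Hence $g \geq 1/(7+8\sigma^{2})$, which proves (\ref{mainb}).
$\qquad \triangle$

\medskip

{P r o o f \ o f \ t h e \ C o r o l l a r y}. Take
$M = \lceil e^{Rn}\rceil$ in (\ref{rate}), and let $n \to \infty$,
$R \to 0$ and $\varepsilon \to 0$, in this order. $\qquad \triangle$

\medskip

{\it Remark} 3. Theorem 2 of \cite{BY12} bounds $F_{1}$ from below by
$\max_{\beta,\tau_{0}}\min\{B_{1},B_{2},B_{3}\}$, where the $B_{k}$ are
explicit expressions. We check that this never exceeds (\ref{main}). Put
$\mu = (M-1)\beta/M$ and $E = E(M,A)$. Up to terms that vanish as
$n \to \infty$, the expressions given there satisfy
$$
B_{2} = E\,\frac{1+2\mu}{1+\beta}, \qquad
B_{3} \leq E\,\frac{1+\mu}{1+\beta}
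\left[1 + \frac{1}{(3+4\mu)(1+4\sigma^{2})}\right] \leq
E\,\frac{1+\mu+\mu_{0}}{1+\beta},
$$
where $\mu_{0} = 1/(2+4\sigma^{2})$. Therefore
$$
\min\{B_{2},B_{3}\} \leq
E\,\frac{1+\mu+\min\{\mu,\mu_{0}\}}{1+\mu M/(M-1)}.
$$
Since $1 \leq M/(M-1) < 2$, the right-hand side increases for
$\mu \leq \mu_{0}$ and decreases for $\mu \geq \mu_{0}$. Its value at
$\mu = \mu_{0}$ is $E(1+g)$, the bound (\ref{main}).

\end{document}
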